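\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Gm}{{\Gamma}}
\newcommand{\Lm}{{\Lambda}}
\newcommand{\lm}{{\lambda}}
\newcommand{\de}{{\delta}}
\newcommand{\ph}{{\varphi}}
\newcommand{\ka}{{\kappa}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\as}[1]{\langle #1\rangle}
\newcommand{\Pac}{P_{\mathrm{ac}}}
\newcommand{\HS}{\mathrm{HS}}
\let\Im\undefined
\DeclareMathOperator{\Im}{Im}
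\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Unbounded orbits for the nonlinear Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic discrete nonlinear Schr\"odinger equation with an independent, identically distributed potential. On $\Z^d$ we show that the moments of a generic solution are unbounded in time whenever the linear operator has absolutely continuous spectrum. Neither the data nor the nonlinearity have to be small. This applies at weak disorder in dimension $d\geq3$. On the Bethe lattice at weak disorder we show that an open and dense set of solutions loses mass to infinity.
\end{abstract}

\maketitle

\section{Introduction and main results}

The long time behavior of nonlinear waves in a random medium has been studied since the work of Fr\"ohlich, Spencer and Wayne \cite{FSW}, see \cite{FKS} for a survey. The standard model is the discrete nonlinear Schr\"odinger equation with a random potential, and the basic question is whether the moments of a wave packet stay bounded. Numerical studies indicate that they need not, even in one dimension, \cite{PS}. The rigorous results point in the other direction. They provide quasi-periodic solutions \cite{BW2}, localization over long times \cite{WZ} and upper bounds on the growth of the second moment \cite{BW1,CS}. We are not aware of a published example of a solution with an unbounded moment.

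Here, we prove that such solutions exist, and are in fact generic, in the regime where the linear operator has extended states. This regime is known to occur on the Bethe lattice by the work of Klein \cite{Kl1}, see also \cite{FHS,KLW}. For $\Z^d$, $d\geq3$, it was obtained recently in \cite{O}.

For the linear equation, absolutely continuous spectrum implies growth of the moments by the RAGE theorem, and there are quantitative versions, \cite{Gu,La,Kl2}. None of this carries over directly. The equation has localized standing waves of large amplitude, and the dynamics near a given solution may be exponentially unstable. Without a potential, spreading of small solutions is deduced from dispersive estimates, see \cite{SK} for high powers on $\Z^d$ and \cite{J,AS} for regular trees. Absolute continuity alone gives no such estimate. On $\Z^d$ we replace it by a volume argument, and on the Bethe lattice we prove one.

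\subsection{The model}
Let $X$ be either $\Z^d$ or the Bethe lattice $\B$, that is, the regular tree of degree $K+1$ with $K\geq2$. Let $A$ be the adjacency operator on $\ell^2=\ell^2(X)$. Let $V(x)$, $x\in X$, be independent, identically distributed random variables with values in $[-1,1]$ which are not almost surely constant. For $\lm>0$ we put
\[
H=A+\lm V,\qquad U_t=e^{-itH}.
\]
For $\beta\in\R$ we consider the equation
\begin{equation}\label{e:NLS}
i\partial_t u=Hu+\beta|u|^2u .
\end{equation}
It has a global flow $\Phi_t$ on $\ell^2$ which conserves the norm $\|\cdot\|$.

On $\Z^d$, we write $|x|$ for the maximum norm and $\as{x}=1+|x|$. For $s>0$, let $\ell^2_s$ be the Hilbert space of all $u$ for which $\|\as{x}^su\|$ is finite. So, $\ell^2_1$ consists of the wave packets with finite second moment. On $\B$, we fix a root $o$ and write $|x|$ for the distance of $x$ to $o$.

\subsection{Main results}
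Our first theorem concerns the Euclidean lattice.

\begin{Thm}\label{t:lattice}
Let $X=\Z^d$ and assume that $H$ almost surely has some absolutely continuous spectrum. Then, almost surely, for all $\beta\in\R$ and $s>0$ the set of $u_0\in\ell^2_s$ with
\[
\limsup_{t\to\infty}\sum_{x\in\Z^d}\as{x}^{2s}|\Phi_t(u_0)(x)|^2=\infty
\]
is a dense $G_\de$ subset of $\ell^2_s$.
\end{Thm}

By \cite[Theorem~1.1]{O}, for every $d\geq3$ there is $\lm_d>0$ such that, for $V(x)$ uniformly distributed on $[-1,1]$ and $0<\lm<\lm_d$, the operator $H$ almost surely has a nontrivial absolutely continuous subspace. This preprint is used only for the following corollary.

\begin{Cor}
Let $d\geq3$, let $V(x)$ be uniformly distributed on $[-1,1]$ and let $0<\lm<\lm_d$. Then, almost surely, for every $\beta\in\R$ a generic solution of \eqref{e:NLS} with finite second moment has unbounded second moment.
\end{Cor}

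On the Bethe lattice we obtain more, namely that a fixed amount of mass leaves every finite set for good.

\begin{Thm}\label{t:tree}
Let $X=\B$ and let $I$ be a nonempty open interval whose closure lies in $(-2\sqrt K,2\sqrt K)$. There is $\lm_0>0$ such that for $0<\lm<\lm_0$ the following holds almost surely for all $\beta\in\R$. For every $u_0\in\ell^2$ the weak limit $u_+(u_0)$ of $1_I(H)U_{-t}\Phi_t(u_0)$ as $t\to\infty$ exists, and
\begin{equation}\label{e:escape}
\liminf_{t\to\infty}\sum_{|x|>R}|\Phi_t(u_0)(x)|^2\geq\|u_+(u_0)\|^2\qquad\text{for all }R>0.
\end{equation}
The set of $u_0$ with $u_+(u_0)\neq0$ is open and dense in $\ell^2$. Moreover,
\begin{equation}\label{e:small}
\liminf_{\eps\downarrow0}\eps^{-1}\|u_+(\eps\psi)\|\geq\|1_I(H)\psi\|\qquad\text{for all }\psi\in\ell^2,
\end{equation}
and the right hand side is positive for $\psi=\de_o$.
\end{Thm}

\begin{Remark}
(a) The data in Theorem~\ref{t:lattice} may be arbitrarily large, and $\beta$ may have either sign. In particular, every standing wave in $\ell^2_s$ is unstable in $\ell_s^2$. The operator may also have point spectrum in addition to the absolutely continuous one.

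(b) The proofs work in the same way for the nonlinearity $h(|u|^2)u$, where $h:[0,\infty)\to\R$ is continuously differentiable and $h(0)=0$.

(c) Theorem~\ref{t:lattice} gives no rate of growth, and it does not assert that a fixed amount of mass escapes. Neither theorem says anything about the regime of complete localization, which includes $d=1$.
\end{Remark}

\subsection{Outline of the proof}
We prove Theorem~\ref{t:lattice} by Baire's theorem, as is common for the growth of Sobolev norms, see \cite{Ha,GG}. So, we have to show that any datum can be perturbed slightly in $\ell^2_s$ such that its moment becomes large. The perturbation lives in a box of side length of order $D$ and has norm of order $D^{-s}$. It needs a time at least of order $D$ to leave the box. Over such a time, a Gronwall estimate for a single perturbation is useless.

Instead, we consider a whole ball of perturbations in a space of dimension $n$ of order $D^d$. The derivative of the nonlinearity has a trace norm which is bounded by a multiple of the mass. From this we deduce
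\[
\Big\|{\bigwedge}^n\big(\mathrm{d}(U_{-t}\Phi_t)-1\big)\Big\|\leq e^{\ka t}\frac{(\ka t)^n}{n!},
\]
where $\ka$ does not depend on $n$. By Brouwer's theorem, the nonlinearity then cannot cancel all perturbations in the ball before a time of order $n$. Estimating volumes through traces is familiar from the theory of attractors, see \cite{T}.

It remains to see that linear waves leave the box in a time $o(D^d)$. The argument of Guarneri \cite{Gu}, see also \cite{La}, gives $O(D^d)$. The improvement comes from the independence of the potential, which forces the off-diagonal spectral densities to tend to zero. For the related fact that the absolutely continuous spectrum on $\B$ has infinite multiplicity, see \cite{JLW}.

For Theorem~\ref{t:tree} we bound the moments of the energy derivative of the Green function. We expand it over $n$ spheres. With large probability the Green functions on the $n$-th sphere are close to the free one, and the expansion is essentially an average of independent terms. The other configurations obey a cruder bound which is weighted by their small probability. A splitting of this kind is used for Galton Watson trees in \cite{Ke}. The result is an integrable dispersive estimate, and we finish by pairing the nonlinear solution with a linear one, as in \cite{Gl}.

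Section~\ref{s:prelim} collects the facts we need about the flow and the Green function. Section~\ref{s:estimates} contains the estimates described above, and Section~\ref{s:proof} the proofs of the theorems.

\section{Preliminaries}\label{s:prelim}

Inner products are linear in the second argument. We write $\|\cdot\|_{q}$ for the norm of $L^q(\PP)$ and $\|\cdot\|_{\ell^q}$ for the norm of $\ell^q(X)$. The operator of multiplication by the indicator function of a set $F\subseteq X$ is denoted by $\chi_F$.

\subsection{Basic facts about the flow}
The map $N(u)=\beta|u|^2u$ is a continuous real polynomial on $\ell^2$. Hence, \eqref{e:NLS} has a smooth local flow. Since $H+\beta|u|^2$ is selfadjoint, the norm is conserved and the flow is global.

On $\Z^d$, consider the bounded weights $w=\min\{\as{x},L\}^s$. Their values at neighboring sites differ by a factor of at most $2^s$, and real potentials do not contribute to $\partial_t\|wu\|^2$. So, $\partial_t\|wu\|^2\leq C\|wu\|^2$ with $C$ independent of $L$. Letting $L\to\infty$, we see that an orbit which starts in $\ell^2_s$ is bounded in $\ell^2_s$ on every bounded time interval.

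\subsection{Basic facts about the Green function}
For $z=E+i\eta$ with $\eta>0$, let
\[
G(x,y)=G(x,y;z)=\as{\de_x,(H-z)^{-1}\de_y}=G(y,x).
\]
The finite boundary values $G(x,y;E+i0)$ exist for almost all $E$. Let $\Pac$ be the projection onto the absolutely continuous subspace of $H$. The spectral measure of the pair $\de_x,\Pac\de_y$ has the density
\[
k(x,y;E)=\pi^{-1}\Im G(x,y;E+i0),\qquad\text{and}\qquad |k(x,y;E)|^2\leq k(x,x;E)k(y,y;E).
\]
For this and for the formulas on trees below we refer to \cite{AW}.

For neighbors $v,y$ in a tree, let $\Gm(y|v)$ be the Green function at $y$ after the edge between $v$ and $y$ has been deleted. Then, for every path $v_0,\ldots,v_m$,
\begin{equation}\label{e:path}
G(v_0,v_m)=(-1)^mG(v_0,v_0)\prod_{j=1}^m\Gm(v_j|v_{j-1}).
\end{equation}
In a rooted tree, let $S_v$ be the set of forward neighbors of $v$ and let $\Gm_v$ be the Green function at $v$ of the forward tree of $v$. Then,
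\begin{equation}\label{e:rec}\tag{$\clubsuit$}
-\frac1{\Gm_v}=z-\lm V(v)+\sum_{y\in S_v}\Gm_y .
\end{equation}
The same formula holds for $G(v,v)$ with the sum of $\Gm(y|v)$ over all neighbors $y$. As all of these terms have positive imaginary part,
\begin{equation}\label{e:side}\tag{$\spadesuit$}
|\Gm_v|,\;|G(v,v)|\leq\frac1{\Im\Gm_y},\qquad y\in S_v .
\end{equation}

\subsection{Moments of the Green function on the tree}\label{ss:moments}
The forward tree of a vertex $v\neq o$ in $\B$ is the $K$-ary tree. So, all these $\Gm_v$ are distributed like one random variable $\Gm$. For $\lm=0$, it equals the solution $g=g(z)$ of $-1/g=z+Kg$ in the upper half plane. We fix $I$ as in Theorem~\ref{t:tree} and put $\cS=\overline I+i(0,1]$. The function $g$ extends continuously to $\overline\cS$, where it satisfies
\[
|g|^2\leq 1/K,\qquad c_0:=\min\Im g>0,\qquad c_1:=\min|1-Kg^2|>0 .
\]
We use the following result of Keller, Lenz and Warzel, \cite[Theorem~2]{KLW}, in the case of the $K$-ary tree: for every $p>1$,
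\begin{equation}\label{e:KLW}\tag{$\heartsuit$}
\lim_{\lm\to0}\sup_{z\in\cS}\|\Gm-g\|_p=0 .
\end{equation}
We call a random variable \emph{bounded in $L^p$} if its norm is bounded uniformly for $z\in\cS$ and all sufficiently small $\lm$. The threshold for $\lm$ may depend on $p$. This is harmless, since we need only finitely many $p$. The next lemma can also be read off from the hyperbolic estimates in \cite{FHS,KLW}.

\begin{lemma}\label{l:inverse}
The random variable $1/\Im\Gm$ is bounded in $L^p$ for every $p\geq2$.
\end{lemma}
\begin{proof}
Let $\xi=1/\Im\Gm_v$ and let $\xi_1,\xi_2$ be the corresponding variables of two forward neighbors of $v$. By \eqref{e:rec}, $\xi\leq|\Gm_v|^{-2}\min\{\xi_1,\xi_2\}$, and $\xi$ is bounded for fixed $\eta>0$. By \eqref{e:rec} and \eqref{e:KLW}, $|\Gm_v|^{-2}$ is bounded in $L^{3p}$. Let $\hat\xi_j=\xi_j1_{\{\xi_j>2/c_0\}}$ and $\alpha=\PP(\xi>2/c_0)$. Then, $\min\{\xi_1,\xi_2\}\leq2/c_0+(\hat\xi_1\hat\xi_2)^{1/2}$. Independence and H\"older's inequality give
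\[
\|(\hat\xi_1\hat\xi_2)^{1/2}\|_{3p/2}=\|\hat\xi_1\|_{3p/4}\leq\alpha^{1/(3p)}\|\xi\|_p .
\]
Hence, $\|\xi\|_p\leq C(1+\alpha^{1/(3p)}\|\xi\|_p)$. By \eqref{e:KLW}, $\alpha\to0$ uniformly on $\cS$ as $\lm\to0$, and the statement follows.
\end{proof}

\section{The fundamental estimates}\label{s:estimates}

The first three subsections prepare the proof of Theorem~\ref{t:lattice} and the last three that of Theorem~\ref{t:tree}.

\subsection{The volume estimate}
In this subsection, $\ell^2$ is regarded as a real Hilbert space and the potential is arbitrary. We fix $m>0$ and put $\ka=1+4|\beta|m^2$. By $\bigwedge^n$ we denote the $n$-th exterior power with its usual inner product.

\begin{lemma}\label{l:volume}(Volume estimate)
Let $\|u\|\leq m$ and let $Z(t)+1$ be the derivative of $U_{-t}\Phi_t$ at $u$. Then, for all $n\geq1$ and $t\geq0$,
\[
\Big\|{\bigwedge}^nZ(t)\Big\|\leq e^{\ka t}\frac{(\ka t)^n}{n!}.
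\]
\end{lemma}
\begin{proof}
The function $v(t)=U_{-t}\Phi_t(u)$ solves $\partial_tv=-iU_{-t}N(U_tv)$. Differentiating with respect to $u$ gives
\[
\partial_tZ=BZ+B,\qquad Z(0)=0,\qquad B(t)=-iU_{-t}\,\mathrm{d}N(\Phi_t(u))\,U_t .
\]
The operator $\mathrm{d}N(w)$ maps $h$ to $\beta(2|w|^2h+w^2\overline h)$. On the real plane attached to a site $x$ it is symmetric with eigenvalues $3\beta|w(x)|^2$ and $\beta|w(x)|^2$. Hence, by conservation of the norm, we can write for each $t$
\[
B(t)=\sum_l\as{c_l,\cdot}\,b_l\qquad\text{with}\qquad\sum_l\|b_l\|\|c_l\|\leq\ka .
\]
Let $e(b)$ be exterior multiplication by $b$ and let $\iota(b)$ be its adjoint. Both have norm at most $\|b\|$. The product rule, applied to $Zw_1\wedge\ldots\wedge Zw_n$, yields
\[
\partial_t{\bigwedge}^nZ=\sum_l\Big(e(b_l)\iota(c_l){\bigwedge}^nZ+e(b_l)\big({\bigwedge}^{n-1}Z\big)\iota(c_l)\Big).
\]
So, the norms $a_n(t)=\|\bigwedge^nZ(t)\|$ satisfy $a_0=1$ and $a_n(t)\leq\ka\int_0^t(a_n+a_{n-1})$ for $n\geq1$. The functions $e^{\ka t}(\ka t)^n/n!$ satisfy this relation with equality, and the one for $n=0$ is at least $1$. The statement follows by Gronwall's lemma and induction on $n$.
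\end{proof}

The next proposition says that a ball of large dimension cannot be absorbed quickly by the nonlinearity. The bound on the time does not depend on the radius of the ball.

\begin{prop}\label{p:persist}(Persistence estimate)
Let $W\subset\ell^2$ be a subspace of real dimension $n\in\N$ with orthogonal projection $P_W$. Let $\eps>0$, $\|u_0\|+\eps\leq m$ and $0\leq T\leq n/(8\ka)$. Then, there is $\ph\in W$ with $\|\ph\|\leq\eps$ and
\[
\|P_WU_{-T}\Phi_T(u_0+\ph)\|>\eps/2 .
\]
\end{prop}
\begin{proof}
Let $B_r$ be the closed ball of radius $r$ about zero in $W$ and let $F(\ph)=P_WU_{-T}\Phi_T(u_0+\ph)$. Suppose that $F$ maps $B_\eps$ into $B_{\eps/2}$. For $\xi\in B_{\eps/2}$, the map $\ph\mapsto\xi+F(\ph)$ sends $B_\eps$ into itself and has a fixed point by Brouwer's theorem. Hence, the image of $B_\eps$ under $f(\ph)=\ph-F(\ph)$ contains $B_{\eps/2}$.

On the other hand, the derivative of $f$ at $\ph$ is the restriction of $-P_WZ(T)$ to $W$, where $Z$ is taken at $u_0+\ph$. By Lemma~\ref{l:volume} and $n!\geq(n/e)^n$,
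\[
|\det\mathrm{d}f|\leq e^{\ka T}\Big(\frac{e\ka T}{n}\Big)^n\leq\Big(\frac{e^{9/8}}8\Big)^n<2^{-n}.
\]
Therefore, $f(B_\eps)$ has smaller volume than $B_{\eps/2}$, which is a contradiction.
\end{proof}

\subsection{Decay of the spectral densities}
In this and the next subsection $X=\Z^d$. For $M>0$ and $y\in\Z^d$, let $J_y=\{E\mid k(y,y;E)\leq M\}$ and
\[
a_M(x)=\EE\int_{J_0}|k(x,0;E)|^2dE .
\]

\begin{lemma}\label{l:decay}
The function $a_M$ is bounded and $a_M(x)\to0$ as $|x|\to\infty$.
\end{lemma}
\begin{proof}
Let $V'$ be an independent copy of $V$. We work on the space of triples $(V,V',E)$, where $E$ is uniformly distributed on $[-2d-\lm,2d+\lm]$, and take all Green functions at $E+i0$. Let $G^x$ be the Green function after $V(x)$ has been replaced by $V'(x)$.

As a measurable function of $(V,E)$, the variable $G(0,0)$ can be approximated in probability by functions of $E$ and finitely many values of $V$. Such a function is unaffected by the replacement if $|x|$ is large. Moreover, the replacement preserves the distribution of the potential. Hence, $G(0,0)-G^x(0,0)\to0$ in probability as $|x|\to\infty$.

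With $\tau_x=\lm(V'(x)-V(x))$, the resolvent identity gives
\[
\tau_xG(0,x)^2=\big(G(0,0)-G^x(0,0)\big)\big(1+\tau_xG(x,x)\big).
\]
The last factor is finite almost surely and its distribution does not depend on $x$. So, $\tau_xG(0,x)^2\to0$ in probability. Since the potential is not constant, there is $c>0$ such that, conditioned on $(V,E)$, we have $|\tau_x|\geq c$ with probability at least $c$. It follows that $G(0,x)\to0$, and therefore $k(x,0;E)\to0$, in probability.

Finally, $1_{J_0}(E)|k(x,0;E)|^2\leq Mk(x,x;E)$. The variables on the right hand side are integrable and identically distributed. Thus, those on the left hand side are uniformly integrable, which gives both statements.
\end{proof}

\subsection{The linear spreading estimate}
Let $\Lm_R=\{x\in\Z^d\mid|x|\leq R\}$, $\chi_R=\chi_{\Lm_R}$ and
\[
\rho=\EE\as{\de_0,\Pac\de_0}.
\]
By stationarity, the assumption of Theorem~\ref{t:lattice} implies $\rho>0$.

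\begin{prop}\label{p:spread}(Linear spreading estimate)
Let $\rho>0$. Almost surely, for all $L\in\N$ and $\de\in\{1/2,1/3,\ldots\}$, there are arbitrarily large $D\in\N$ with the following property. There are a time $T\in[0,\de|\Lm_D|]$ and a subspace $W'\subseteq\ell^2(\Lm_D)$ of complex dimension at least $\rho|\Lm_D|/2$ such that
\[
\|\chi_{LD}U_Tw\|\leq2\de\|w\|,\qquad w\in W'.
\]
\end{prop}
\begin{proof}
We fix $L$ and $\de$. It suffices to show that the property holds on an event whose probability tends to one as $D\to\infty$.

First, we find many vectors in $\ell^2(\Lm_D)$ which lie almost in the absolutely continuous subspace. Consider $Q=\chi_D\Pac\chi_D$ on $\ell^2(\Lm_D)$. By the ergodic theorem, $\tr Q/|\Lm_D|\to\rho$ in probability. Since $\sum_y\EE|\as{\de_0,\Pac\de_y}|^2=\rho$ is finite, stationarity gives
\[
\EE\tr(Q-Q^2)=\sum_{x\in\Lm_D,\,y\notin\Lm_D}\EE|\as{\de_x,\Pac\de_y}|^2=o(|\Lm_D|).
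\]
Let $W_1$ be the spectral subspace of $Q$ for $(1-\de^2,1]$. Every eigenvalue $q\leq1-\de^2$ satisfies $q\leq\de^{-2}q(1-q)$. So, with probability tending to one,
\[
\dim W_1\geq\tr Q-\de^{-2}\tr(Q-Q^2)\geq\tfrac34\rho|\Lm_D| .
\]
For $w\in W_1$ we have $\|(1-\Pac)w\|^2=\as{w,(1-Q)w}\leq\de^2\|w\|^2$.

Secondly, we estimate the Hilbert--Schmidt norm of $\chi_{LD}U_t\Pac\chi_D$. Let $\psi_y=1_{J_y}(H)\Pac\de_y$. The quantity
\[
b_M:=\EE\|\Pac\de_y-\psi_y\|^2=\EE\int_{\R\setminus J_0}k(0,0;E)\,dE
\]
tends to zero as $M\to\infty$. By Plancherel's theorem and stationarity,
\[
\EE\int_\R|\as{\de_x,U_t\psi_y}|^2dt=2\pi a_M(x-y).
\]
We split $\Pac\de_y$ into $\psi_y$ and the remainder and sum over $y\in\Lm_D$. With $\tau=\de|\Lm_D|$, we obtain
\[
\frac1{|\Lm_D|}\,\EE\,\frac1\tau\int_0^\tau\|\chi_{LD}U_t\Pac\chi_D\|_{\HS}^2\,dt\leq2b_M+\frac{4\pi}{\de|\Lm_D|}\sum_{x\in\Lm_{(L+1)D}}a_M(x).
\]
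By Lemma~\ref{l:decay}, the last term tends to zero as $D\to\infty$. Since $M$ is arbitrary, so does the left hand side. Hence, with probability tending to one, there is $T\in[0,\tau]$ with
\[
\|\chi_{LD}U_T\Pac\chi_D\|_{\HS}^2\leq\tfrac14\de^2\rho|\Lm_D| .
\]
Then, at most $\rho|\Lm_D|/4$ singular values of this operator exceed $\de$. So, its norm is at most $\de$ on a subspace $W_2\subseteq\ell^2(\Lm_D)$ of codimension at most $\rho|\Lm_D|/4$. The space $W'=W_1\cap W_2$ has the required properties.
\end{proof}

\subsection{The path estimate}
We now turn to trees and use the notation of Section~\ref{ss:moments}. Consider the $K$-ary tree with root $r$ and denote its $n$-th sphere by $S(n)$. For $x\in S(n)$, let $r=v_0,\ldots,v_n=x$ be the path to $x$ and
\[
\Pi_x=\prod_{j=0}^{n-1}\Gm_{v_j}^2 .
\]
We need a bound on $\Pi_x$ which is of the correct order $K^{-n}$ even if $\Gm_x$ is far from $g$. Let $c_2=1+64K/c_0^2$.

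\begin{lemma}\label{l:pathest}(Path estimate)
Let $n\geq2$, $q\geq2$ and $\eps>0$. There is $\sigma>0$ such that for all sufficiently small $\lm$, all $z\in\cS$ and all $x\in S(n)$
\[
|\Pi_x-g^{2n}|\leq\zeta_x+c_2K^{-n}1_{\{|\Gm_x-g|>\sigma\}} .
\]
Here, $\zeta_x\geq0$ is a function of the potential outside of the forward tree of $x$ and $\|\zeta_x\|_q\leq\eps$.
\end{lemma}
\begin{proof}
Call $y\in S(n)$ good if $|\Gm_y-g|\leq\sigma$, and let $\cG$ be the event that all $y\in S(n)\setminus\{x\}$ are good. By \eqref{e:rec}, $\Pi_x$ is a continuous function of $z\in\overline\cS$, of $(\Gm_y)_{y\in S(n)}$ and of $\lm V(v)$, $|v|<n$. It equals $g^{2n}$ at the unperturbed values. So, for small $\sigma\leq c_0/2$ and small $\lm$, we have $|\Pi_x-g^{2n}|\leq\eps/2$ if $\cG$ occurs and $x$ is good.

Next, assume only that $\cG$ occurs. Let $G$ be the Green function of the $K$-ary tree and $\gamma_j=\Gm(v_j|v_{j+1})$. Applying \eqref{e:path} in both directions, we get
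\[
\Pi_x=G(r,v_{n-1})^2=G(v_{n-1},v_{n-1})^2\prod_{j=0}^{n-2}\gamma_j^2 .
\]
The vertex $v_{n-1}$ has a good forward neighbor, so $|G(v_{n-1},v_{n-1})|\leq2/c_0$ by \eqref{e:side}. The $\gamma_j$, $j\leq n-2$, do not depend on $\Gm_x$ and are continuous functions of the other variables. At the unperturbed values they satisfy $1/\gamma_j=1/g+g-\gamma_{j-1}$ with $\gamma_{-1}=0$. By induction,
\[
\gamma_j=g\,\frac{1-g^{2j+2}}{1-g^{2j+4}},\qquad\text{so}\qquad\Big|\prod_{j=0}^{n-2}\gamma_j\Big|=|g|^{n-1}\frac{|1-g^2|}{|1-g^{2n}|}\leq3K^{-(n-1)/2}.
\]
For small $\sigma$ and $\lm$, the last bound holds on $\cG$ with $4$ in place of $3$. Hence, on $\cG$ we have $|\Pi_x|\leq64c_0^{-2}K^{1-n}$ and $|\Pi_x-g^{2n}|\leq c_2K^{-n}$.

Finally, choose for each $j<n$ a forward neighbor $v_j'\neq v_{j+1}$ of $v_j$. By \eqref{e:side}, we always have
\[
|\Pi_x|\leq\Xi:=\prod_{j=0}^{n-1}(\Im\Gm_{v_j'})^{-2}.
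\]
We put $\zeta_x=\eps/2+(1+\Xi)1_{\cG^c}$, which does not involve the forward tree of $x$. By Lemma~\ref{l:inverse}, $\Xi$ is bounded in $L^{2q}$. By \eqref{e:KLW}, $\PP(\cG^c)\to0$ uniformly on $\cS$ as $\lm\to0$. So, $\|\zeta_x\|_q\leq\eps$ for small $\lm$.
\end{proof}

\subsection{The derivative estimate}
We denote derivatives with respect to $z$ by a prime.

\begin{prop}\label{p:derivative}(Derivative estimate)
The random variable $\Gm'$ is bounded in $L^q$ for every $q\geq2$.
\end{prop}
\begin{proof}
The norm $\|\Gm'\|_q$ is finite since $|\Gm'|\leq\eta^{-2}$. Differentiating \eqref{e:rec}, we find
\begin{equation}\label{e:diff}
\Gm_v'=\Gm_v^2\Big(1+\sum_{y\in S_v}\Gm_y'\Big).
\end{equation}
Iterating this gives
\[
\Gm_r'=\sum_{x\in S(n)}\Pi_x\Gm_x'+R_n,
\]
where $R_n$ is a polynomial in the $\Gm_v$, $|v|<n$. By \eqref{e:KLW}, $R_n$ is bounded in $L^q$, say by $C_n$.

The pairs $(\Gm_x,\Gm_x')$, $x\in S(n)$, are $K^n$ independent copies of $(\Gm,\Gm')$. For independent copies $\xi_x$ of a random variable $\xi$, the Marcinkiewicz--Zygmund inequality gives
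\[
\Big\|K^{-n}\sum_{x\in S(n)}\xi_x-\EE\xi\Big\|_q\leq A_qK^{-n/2}\|\xi\|_q ,
\]
where $A_q$ depends only on $q$. We insert the bound of Lemma~\ref{l:pathest} into the expansion of $\Gm_r'$ and apply this inequality to $\Gm_x'$ and to $|\Gm_x'|1_{\{|\Gm_x-g|>\sigma\}}$. Note that $\zeta_x$ and $\Gm_x'$ are independent. With $w=Kg^2$, which satisfies $|w|\leq1$, we obtain
\[
\|\Gm'-w^n\EE\Gm'\|_q\leq C_n+\Big(K^n\eps+(1+c_2)A_qK^{-n/2}+c_2\PP(|\Gm-g|>\sigma)^{1-1/q}\Big)\|\Gm'\|_q .
\]
Let $\alpha>0$ be given by $\alpha(1+2/c_1)=1/2$. We choose first $n$ large, then $\eps$ small and finally $\lm$ small such that the bracket is at most $\alpha$ for both $n$ and $n+1$. Thus, there is a constant $C$ with
\begin{equation}\label{e:contr}
\|\Gm'-w^l\EE\Gm'\|_q\leq C+\alpha\|\Gm'\|_q,\qquad l=n,n+1 .
\end{equation}
In particular, $|1-w^l||\EE\Gm'|$ obeys the same bound. Since $1-w=(1-w^{n+1})-w(1-w^n)$, it follows that $c_1|\EE\Gm'|\leq2C+2\alpha\|\Gm'\|_q$. Using \eqref{e:contr} once more, we arrive at
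\[
\|\Gm'\|_q\leq C(1+2/c_1)+\tfrac12\|\Gm'\|_q ,
\]
which finishes the proof.
\end{proof}

\subsection{The dispersive estimate}
We return to the operator $H$ on $\B$.

\begin{prop}\label{p:dispersive}(Dispersive estimate)
For all sufficiently small $\lm$, all $f\in C_c^\infty(I)$ and all $y\in\B$,
\[
\EE\int_\R(1+|t|)^4\|U_tf(H)\de_y\|_{\ell^4}^4\,dt<\infty .
\]
In particular, $\int_\R\|U_tf(H)\de_y\|_{\ell^\infty}dt<\infty$ almost surely.
\end{prop}
\begin{proof}
By homogeneity, we may assume $y=o$. Let $o=v_0,\ldots,v_m=x$ be a path, which we continue by one forward step $v_{m+1}$. By \eqref{e:path}, $G(o,x)=\pm G(o,o)\Gm_{v_1}\cdots\Gm_{v_m}$.

Fix $n\geq2$ with $c_2+2\leq K^{n/3}$. We divide $v_1,\ldots,v_m$ into $\lfloor m/n\rfloor$ blocks of $n$ consecutive vertices and fewer than $n$ remaining ones. To each block we apply Lemma~\ref{l:pathest} with $q=8$ and $\eps=K^{-n}$. It shows that $|\Gm_{v_j}\cdots\Gm_{v_{j+n-1}}|^2$ is dominated by a variable $\zeta+(c_2+1)K^{-n}$ of $L^8$ norm at most $K^{-2n/3}$. This variable depends only on the potential in the forward tree of $v_j$ outside of the forward tree of $v_{j+n}$. So, the dominating variables of different blocks are independent, and the product over all blocks has $L^{16}$ norm at most $K^{-n\lfloor m/n\rfloor/3}$. The product of the remaining factors, including $G(o,o)$, is bounded in $L^{16}$ by \eqref{e:side} and Lemma~\ref{l:inverse}. Hence,
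\[
\|G(o,x)\|_8\leq CK^{-|x|/3}.
\]
By \eqref{e:diff} and its analogue at the root,
\[
\frac{G'(o,x)}{G(o,x)}=G(o,o)\Big(1+\sum_{y\in S_o}\Gm_y'\Big)+\sum_{j=1}^m\Gm_{v_j}\Big(1+\sum_{y\in S_{v_j}}\Gm_y'\Big).
\]
Each of these $m+1$ terms is bounded in $L^8$ by Proposition~\ref{p:derivative} with $q=16$. So, $\|G'(o,x)\|_4\leq C(1+|x|)K^{-|x|/3}$. As the $m$-th sphere has $(K+1)K^{m-1}$ vertices, we conclude
\begin{equation}\label{e:sum}
\sup_{z\in\cS}\sum_{x\in\B}\EE\big(|G(o,x)|^4+|G'(o,x)|^4\big)<\infty .
\end{equation}
Now, $(U_tf(H)\de_o)(x)$ is the limit as $\eta\downarrow0$ of
\[
\ph_\eta(t,x)=\frac1\pi\int_Ie^{-itE}f(E)\Im G(o,x;E+i\eta)\,dE .
\]
An integration by parts, the Hausdorff--Young inequality and H\"older's inequality on $I$ give
\[
\int_\R(1+|t|)^4|\ph_\eta(t,x)|^4dt\leq C_f\int_I\big(|G(o,x;E+i\eta)|^4+|G'(o,x;E+i\eta)|^4\big)dE .
\]
The first statement follows from \eqref{e:sum} and Fatou's lemma. The second one follows by H\"older's inequality, since $\|\cdot\|_{\ell^\infty}\leq\|\cdot\|_{\ell^4}$ and $(1+|t|)^{-4/3}$ is integrable.
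\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:lattice}]
Fix a potential for which the conclusion of Proposition~\ref{p:spread} holds, and let $\beta\in\R$ and $s>0$. For $C\in\N$, let
\[
F_C=\{u\in\ell^2_s\mid\|\as{x}^s\Phi_t(u)\|\leq C\text{ for all }t\geq0\}.
\]
This set is closed in $\ell^2_s$ by continuity of $\Phi_t$ on $\ell^2$ and Fatou's lemma. Orbits are bounded in $\ell^2_s$ on bounded time intervals, so the set in the theorem is the complement of $\bigcup_CF_C$. By Baire's theorem, it suffices to show that $F_C$ has empty interior.

Suppose that $F_C$ contains the closed ball of $\ell^2_s$ with center $u_0$ and radius $r>0$. Let $m=\|u_0\|+r$ and $\ka=1+4|\beta|m^2$. Define $\theta>0$ by $\theta^d=\rho/8$. Choose $L$ and $\de$ as in Proposition~\ref{p:spread} such that
\[
C(2\de\theta^{-s}+L^{-s})\leq2^{-s-1}r\qquad\text{and}\qquad\de\leq\frac{\rho}{16\ka}.
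\]
Take $D$, $T$ and $W'$ from that proposition, with $D$ so large that $|\Lm_{\theta D}|\leq\rho|\Lm_D|/4$. We put
\[
W=\{w\in W'\mid U_Tw\text{ vanishes on }\Lm_{\theta D}\},\qquad\eps=r(2D)^{-s}.
\]
The complex dimension of $W$ is at least $\rho|\Lm_D|/4$. So, its real dimension $n$ is at least $\rho|\Lm_D|/2$, and $T\leq\de|\Lm_D|\leq n/(8\ka)$.

For a unit vector $w\in W$, we consider $U_Tw$ separately on $\Lm_{\theta D}$, on $\Lm_{LD}\setminus\Lm_{\theta D}$ and outside of $\Lm_{LD}$. This gives
\[
\|\as{x}^{-s}U_Tw\|\leq2\de(\theta D)^{-s}+(LD)^{-s}\leq\frac{\eps}{2C}.
\]
Now, let $\ph\in W$ with $\|\ph\|\leq\eps$. Since $\ph$ is supported in $\Lm_D$, we have $\|\as{x}^s\ph\|\leq r$, and therefore $u_0+\ph\in F_C$. Consequently,
\[
\|P_WU_{-T}\Phi_T(u_0+\ph)\|=\sup_{w\in W,\,\|w\|=1}\big|\as{U_Tw,\Phi_T(u_0+\ph)}\big|\leq\frac\eps2 .
\]
As this holds for all such $\ph$, it contradicts Proposition~\ref{p:persist}.
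\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tree}]
Let $\cD$ be the space of all $\ph$ in the range of $1_I(H)$ for which
\[
\|\ph\|_*:=\int_0^\infty\|U_t\ph\|_{\ell^\infty}dt<\infty .
\]
We apply Proposition~\ref{p:dispersive} to all $y\in\B$ and to a countable set of functions $f$ which is uniformly dense in $C_c^\infty(I)$. It shows that $\cD$ is almost surely dense in the range of $1_I(H)$. For $\ph\in\cD$, the function $t\mapsto\|U_t\ph\|_{\ell^\infty}$ is Lipschitz continuous and integrable, so it tends to zero. In particular, $U_t\ph\to0$ weakly as $t\to\infty$.

By the recursion relation at the root, $1/\Im G(o,o)\leq|G(o,o)|^{-2}/\Im\Gm_y$ for $y\in S_o$. The right hand side is bounded in $L^1$ by \eqref{e:KLW} and Lemma~\ref{l:inverse}. By Fatou's lemma, almost surely $k(o,o;E)>0$ for almost all $E\in I$. Hence, $1_I(H)\de_o\neq0$ and $\cD\neq\{0\}$. We fix a potential with these properties.

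Let $u(t)=\Phi_t(u_0)$ and $\ph\in\cD$. Then, $\partial_t\as{U_t\ph,u(t)}=-i\as{U_t\ph,N(u(t))}$, and
\[
\|N(u(t))\|_{\ell^1}=|\beta|\|u(t)\|_{\ell^3}^3\leq|\beta|\|u_0\|^3 .
\]
So, $\as{\ph,U_{-t}u(t)}$ converges as $t\to\infty$, uniformly for $u_0$ in bounded sets. Since $U_{-t}u(t)$ is bounded and $\cD$ is dense, the weak limit $u_+(u_0)$ exists and $\|u_+(u_0)\|\leq\|u_0\|$. Moreover, $\as{\ph,u_+(u_0)}$ is continuous in $u_0$ and
\begin{equation}\label{e:cook}
|\as{\ph,u_+(u_0)}-\as{\ph,u_0}|\leq|\beta|\|u_0\|^3\|\ph\|_* .
\end{equation}

For a finite set $F\subset\B$, we have $\chi_FU_t\ph\to0$. Therefore,
\[
|\as{\ph,u_+(u_0)}|=\lim_{t\to\infty}|\as{U_t\ph,(1-\chi_F)u(t)}|\leq\|\ph\|\liminf_{t\to\infty}\|(1-\chi_F)u(t)\| .
\]
Taking the supremum over the unit vectors $\ph\in\cD$ proves \eqref{e:escape}. By \eqref{e:cook}, $\eps^{-1}u_+(\eps\psi)$ converges weakly to $1_I(H)\psi$ as $\eps\downarrow0$, which proves \eqref{e:small}.

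The set of $u_0$ with $u_+(u_0)\neq0$ is the union of the open sets $\{u_0\mid\as{\ph,u_+(u_0)}\neq0\}$, $\ph\in\cD$. To see that it is dense, let $u_0\in\ell^2$, $\eps>0$ and let $\ph\in\cD$ be a unit vector. The unit vectors $\ph_\tau=U_\tau\ph$, $\tau\geq0$, belong to $\cD$. As $\tau\to\infty$, they tend to zero weakly and $\|\ph_\tau\|_*\to0$. So, \eqref{e:cook} gives
\[
\lim_{\tau\to\infty}\as{\ph_\tau,u_+(u_0+\eps\ph_\tau)}=\eps .
\]
Hence, $u_+(u_0+\eps\ph_\tau)\neq0$ for large $\tau$, and the proof is complete.
\end{proof}

\end{document}
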